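\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Reputational Bargaining with Three or More Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent With two bargainers, a small probability of commitment pins down the division of the surplus. We show that it places no restriction on the division when three or more bargainers must all agree. Each player may be a commitment type, whose behavior can be random and history dependent and can include ultimatums. Commitment types never ask for the entire pie, and they accept shares close to it. When offers are frequent and finely divisible and commitment is unlikely, every division and every length of delay arises, approximately, in some equilibrium with public randomization. The result is uniform over commitment types and holds for every order of limits. Its source is the freedom of a player's opponents to redivide their joint share. If equally patient opponents share in fixed proportions, any positive reputation secures the player his demand. If the proportions can vary even slightly, his worst equilibrium payoff vanishes with his reputation.

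\medskip
\noindent{\bf Keywords}: reputational bargaining, multilateral bargaining, ultimatum, folk theorem
\end{abstract}

\section{Introduction}

Many settlements need more than two signatures. A debtor must satisfy several classes of creditors, the heirs to an estate must all consent to its partition, and a treaty may require the approval of every member state. The parties to such negotiations claim that they cannot back down, just as they do in bilateral disputes. We ask whether the possibility that these claims are true determines the terms of agreement.

For two parties it does. \citet{Myerson} shows that when offers are frequent, a player who is committed to a demand with any positive probability obtains that demand from a rational opponent. \citet{AG} (AG) let both players be committed. They find that the outcome is independent of the bargaining protocol and that, with rare and diverse commitment types, shares are inversely proportional to discount rates. \citet{AP} show that reputation selects the Nash bargaining solution with threats in games that otherwise have a great many equilibria. \citet{EZ} let one player take the dispute to court, and they again obtain a unique limit division: that player receives $r_2/(\max\{r_1,\gamma_1\}+r_2)$, where $r_1$ and $r_2$ are the discount rates and $\gamma_1$ is the rate at which his commitment type can issue an ultimatum.

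A selection of this kind is most needed when there are more than two parties. With three players, the alternating-offers game of \citet{Rubinstein} supports every division in subgame-perfect equilibrium, as Shaked observed \citep[see][]{Sutton}. One might expect reputation to remove this multiplicity. Shaked's construction rewards a responder for saying no, and a committed player would veto the reward. Moreover, once one of three players is known to be committed, only two bargainers remain, so the construction threatens to unravel backward from the histories at which a reputation has been established.

We show that reputation removes none of the multiplicity. We study unanimity bargaining with sequential voting among $n\ge3$ players. In the terminology of \citet{EZ}, each player is either \emph{justified}, in which case he follows an exogenous strategy, or \emph{unjustified}, in which case he is rational. The exogenous strategy can be any mixture of stationary and nonstationary postures, subject to a mild bound on demands, and it can include ultimatums. As the period length, the unit of money, and the probabilities of being justified vanish, every division of the pie becomes an equilibrium payoff (Theorem \ref{T:main}). So does every inefficient payoff, including that of perpetual disagreement (Theorem \ref{T:delay}). One threshold works for all commitment types and protocols, so determinacy cannot be restored by enriching the types or by taking the limits in a particular order.

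Two forces drive the result. First, a reputation can be bought out. If player 1 can be held to a payoff $w$ in some equilibrium, then at a lower reputation he is willing to reveal his rationality in return for slightly more than $w$, and the remainder can be divided among his opponents in any way. Second, the freedom to divide that remainder lets the opponents discipline one another. They can refuse for a while to pay $w$, under the threat that the first to give in will lose part of his share to the others. The refusal lowers player 1's payoff, and with it the price of buying him out. No price above his lowest feasible share survives both steps.

The second force needs very little room to operate. Player 1 obtains his demand whenever his opponents jointly do at least as well as they would by accepting it, which is automatic if they are equally patient and share in fixed proportions (Proposition \ref{P:united}). If the proportions may vary within any interval, however short, the guarantee disappears (Corollary \ref{C:edge}). The bilateral theory thus depends on each side of the table being a single interest.

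Section \ref{S:model} sets up the model, and Section \ref{S:equilibrium} states and explains the main theorem. Section \ref{S:implications} treats delay, the conditions under which reputation pays, and large reputations. Section \ref{S:literature} reviews related work, and Section \ref{S:conclusion} lists open questions. All proofs are in Appendix \ref{S:proofs}.

\section{Model}\label{S:model}

Players $1,\dots,n$ divide a unit pie. Let $X^*=\{x\in\mathbb R^n_+:\sum_ix_i=1\}$, with vertices $e_1,\dots,e_n$. The feasible divisions form a compact convex set $X\subseteq X^*$. The leading case is $X=X^*$, and smaller sets describe restrictions such as sharing agreements. Let $m_i$ and $M_i$ be the minimum and maximum of $x_i$ on $X$. For each $i$, fix a \emph{favorite} division $p^i\in X$ with $p^i_i=M_i$. Distances are in the maximum norm. For a vector of probabilities $\mu$, we write $|\mu|=\sum_i\mu_i$.

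\paragraph{Bargaining.}
Period $t=0,1,\dots$ takes place at date $t\Delta$. In each period a protocol orders the players, possibly as a function of past actions. The first player proposes a division and the others vote in turn. A rejection ends the period. If all accept $x$ in period $t$, the game ends and player $i$ receives $\delta_i^tx_i$, where $\delta_i=e^{-r_i\Delta}$ and $r_i>0$. Perpetual disagreement yields zero. Each player is the proposer at least once in any $L$ consecutive periods. Proposals come from a finite set $G\subseteq X$ that contains the favorites and every feasible division whose coordinates are multiples of $1/K$. All actions are public.

\paragraph{Types.}
Independently of the others, player $i$ is justified with probability $z_i\in[0,1)$, and only he knows his type. A justified player $i$ follows a behavior strategy $\beta_i$. By Kuhn's theorem, a single $\beta_i$ can represent any distribution over commitment types, whether or not their early behavior distinguishes them. A justified player has a \emph{single demand} $a\in(0,1)$ if he always proposes a fixed division $x^a\in G$ that gives him $a$, and accepts exactly the proposals that give him at least $a$. The public posterior probability $\mu_i$ that player $i$ is justified is his \emph{reputation}.

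\paragraph{Ultimatums.}
In place of a proposal, the proposer may issue an ultimatum, which stops the bargaining and starts a challenge phase. We describe this phase by its set $\Gamma(h,\mu)\subseteq\mathbb R^n$ of equilibrium payoffs for the unjustified types. Here $h$ is the sequence of past actions and $\mu$ is the vector of reputations just after the ultimatum.

\paragraph{Assumptions.}
There are constants $\alpha>0$ and $\nu\in(0,1)$ such that the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item A justified player $i$ never proposes $p^i$, and he accepts every proposal $x$ with $x_i\ge M_i-\alpha$.
\item Each $\Gamma(h,\cdot)$ has nonempty convex values and a closed graph. The challenger's payoff lies in $[-1,1]$ and is negative if his reputation is below $\nu$. The other players' payoffs lie in $[0,1]$.
\end{enumerate}
When $X=X^*$, (A1) holds for any mixture of types whose demands never exceed $1-\alpha$, however those demands respond to the history. Assumption (A2) says that an ultimatum that is very likely a bluff is called and costs the challenger something. If justified players never issue ultimatums, then no one does, and we recover the standard game.

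\medskip
We call $(n,X,(p^i,r_i)_i,L,\alpha,\nu)$ the \emph{environment}. A \emph{game} in that environment also specifies $\Delta$, $K$, $G$, the protocol, $z$, $\beta$, and $\Gamma$.

Before each move the players observe a public lottery with finitely many outcomes, which justified players ignore. Suppose that player $i$ takes an action $a$ that has probability $\beta_i(a)$ under his justified type and $\sigma_i(a)$ under his unjustified type. His reputation becomes
\begin{equation}\label{E:bayes}
\frac{\mu_i\beta_i(a)}{\mu_i\beta_i(a)+(1-\mu_i)\sigma_i(a)}\quad\text{if }\mu_i\beta_i(a)>0,\qquad\text{and }0\text{ otherwise},
\end{equation}
and the other reputations do not change. These are the beliefs of sequential equilibrium when only rational types tremble. An \emph{equilibrium} consists of lotteries, strategies for the unjustified types, and a selection from $\Gamma$ after each ultimatum, such that each strategy is optimal after every history given \eqref{E:bayes}. Payoffs always refer to the unjustified types.

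\begin{remark}[Modeling choices]
The finite set of proposals and the lotteries ensure that equilibria exist for arbitrary $\beta$ and that their payoffs form a convex set. Neither device by itself weakens reputation: Myerson's result holds in our model when $n=2$ (Proposition \ref{P:united}). The unit $1/K$ may also be arbitrarily small relative to $\Delta$, so we do not rely on the multiplicity that a coarse unit of money creates \citep{vDSW}. Our challenge phase is modeled on that of \citet{EZ}, with one difference. Their called bluff is worse than conceding. No single player can concede in our game, so we compare it with disagreement.
\end{remark}

\section{Equilibrium characterization}\label{S:equilibrium}

Say that $X$ is \emph{flexible} if it has nonempty interior in the hyperplane $\sum_ix_i=1$. Say that player $i$ is \emph{opposed} if $p^i$ is the only maximizer of $x_i$ on $X$ and some feasible division gives every other player strictly more than $p^i$ does. When $X=X^*$, the set is flexible and every player is opposed.

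\begin{theorem}\label{T:main}
Fix an environment with $n\ge3$ and flexible $X$. For every $\eps>0$ there is $\zeta>0$ with the following property. Consider any game in which $\Delta$, $1/K$, and $|z|$ are below $\zeta$ and every player with $z_i>0$ is opposed. Then for every $y\in X$, the game has an equilibrium whose payoffs are within $\eps$ of $y$.
\end{theorem}

The threshold $\zeta$ does not depend on $\beta$, $\Gamma$, or the protocol. It also imposes no relation between $\Delta$ and $z$. In particular, one may fix small priors and let offers become arbitrarily frequent. This is the order of limits in which reputation overrides the protocol in bilateral bargaining.

The proof is by induction on the set of players who have not yet revealed that they are unjustified. When that set is empty, Shaked's construction applies. We describe the other steps for $X=X^*$.

\subsection{Holding out}

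A player \emph{holds out} if he rejects every proposal and always proposes his favorite. By (A1), this reveals his rationality within $L$ periods. Suppose that a division $y$ is promised at some future date, conditional on all reputations being low at that date. A player who holds out keeps the game alive until then and brings his own reputation to zero. The other reputations are martingales, so if they start very low they probably stay low. He therefore obtains nearly the present value of $y_i$.

If the date is close, these lower bounds add up to almost the whole pie, so they are also upper bounds. We can thus specify promises, let an existence theorem fill in the play that precedes them, and still know the payoffs (Lemma \ref{L:plan}). This is why the details of $\beta$ never matter.

\subsection{Buying out a reputation}

Suppose that player 1 can be held to $w$ when his reputation is $\kappa$, and let his actual reputation be much smaller than $\kappa$. Offer him a payoff above $w$ for revealing his rationality. We cannot simply have the unjustified type reveal for sure, because not revealing would then prove that he is justified. It is enough, however, that he imitate the justified type with a small probability, which dilutes the reputation gained by imitation. With probability close to one he reveals, and the induction hypothesis lets us divide the remainder at will. Every division that gives him more than $w$ is therefore approximately an equilibrium payoff (Lemma \ref{L:buy}).

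\subsection{Lowering the price}

Let player 1 be the only player who may be justified, and let $w$ be the infimum of the payoffs to which he can be held at low reputations. The infimum is taken uniformly over commitment strategies and histories, so that a buyout remains available however the justified type reacts to the opponents' conduct. Assumption (A1) implies $w<1$ (Lemma \ref{L:seed}).

Suppose that $w>0$, and take $n=3$ for illustration. The opponents plan to wait for a time $\tau$ and then buy out player 1 with the division $(w,y_2,y_3)$. If player 2 meanwhile supports a proposal that gives player 1 about $w$ or more, the buyout is brought forward and its terms become $(w,y_2-c,y_3+c)$. Player 3 can enforce these terms with his veto, and he is treated symmetrically if he is the one to give in. Waiting costs an opponent an amount of order $\tau$, while giving in costs him about $c$. For small $\tau$ both wait, and player 1 receives less than $w$. This contradicts the definition of $w$, so $w=0$ (Lemma \ref{L:stall}).

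The waiting time $\tau$ does not shrink with $\Delta$. A lone opponent cannot sustain such a delay, since no one else can punish him for giving in.

\subsection{Several reputations}

If two or more players may be justified, any one of them can be awarded nearly the whole pie for revealing his rationality. Each of the others can then be held to nearly zero, and so can be bought out for nearly nothing (Lemma \ref{L:many}). In AG, revealing rationality amounts to conceding, and this is what produces a war of attrition. Here a player who reveals need not lose anything.

\section{Implications}\label{S:implications}

\subsection{Delay and disagreement}

Reputation does not guarantee efficiency either.

\begin{theorem}\label{T:delay}
Fix an environment with $n\ge3$ and $X=X^*$, a division $y$, a date $T>0$, and $\eps>0$. There is $\zeta>0$ such that every game with $\Delta$, $1/K$, and $|z|$ below $\zeta$ has an equilibrium in which bargaining lasts until date $T$ with probability at least $1-\eps$ and payoffs are within $\eps$ of $(e^{-r_iT}y_i)_i$. As $(\Delta,1/K,|z|)\to0$, the set of equilibrium payoffs converges in Hausdorff distance, uniformly over games, to
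\[
\Big\{u\in\mathbb R^n_+:\sum_iu_i\le1\Big\}.
\]
\end{theorem}

\subsection{When does reputation pay?}

Suppose that only player 1 may be justified and that he has a single demand $a$. Call an equilibrium \emph{united} if the opponents' continuation payoffs sum to at least $1-a$ whenever player 1 has just proposed $x^a$ and has a positive reputation. In such an equilibrium the opponents never jointly regret turning down his demand.

\begin{proposition}\label{P:united}
Let $n\ge2$, let $z_1>0=z_2=\dots=z_n$, and let the justified player 1 have a single demand $a$.
\begin{enumerate}[label=(\roman*)]
\item In every united equilibrium, player 1 receives at least $a-C_0\Delta$, where $C_0$ depends only on $a$, $z_1$, $L$, and the discount rates.
\item Every equilibrium is united if $n=2$. The same holds if the opponents have a common discount rate and every division in $X$ splits $1-x_1$ among them in the same positive proportions.
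\end{enumerate}
\end{proposition}

For $n=2$ this is Myerson's result. Together with Theorem \ref{T:main}, the proposition shows how little it takes to overturn that result. For $s\in[0,1]$, let
\[
X_s=\{x\in X^*:|x_2-x_3|\le s(x_2+x_3)\},
\]
so that $s$ measures how far players 2 and 3 may depart from equal treatment.

\begin{corollary}\label{C:edge}
In the setting of Proposition \ref{P:united}, let $n=3$, $r_2=r_3$, and $X=X_s$, and fix $\eps>0$. If $s=0$, then for every $z_1>0$, every equilibrium gives player 1 at least $a-\eps$ once $\Delta$ is small. If $s>0$, then some equilibrium gives him at most $\eps$ whenever $\Delta$, $1/K$, and $z_1$ are below a threshold.
\end{corollary}

Indeed, for $s>0$ the set $X_s$ is flexible, player 1 is opposed, (A1) holds with $\alpha=1-a$, and $(0,\frac12,\frac12)\in X_s$. A debtor who hopes to profit from a reputation thus has reason to want his creditors bound by strict equal treatment.

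Theorem \ref{T:main} also applies to disputes that look bilateral. Let players 1 and 2 have any commitment types satisfying (A1), and let player 3 be a rational intermediary whose consent is required. Suppose that his fee can be negotiated within an interval $[f,f+s]\subset(0,1)$. For every $s>0$ the feasible set is flexible and both principals are opposed. Every split between the principals is then a limit equilibrium payoff, however small the fee.

\subsection{Large reputations}

The theorems concern small probabilities of being justified. Under some protocols even a nearly certain commitment guarantees nothing. The following example allows all proposals in $X^*$ and uses neither lotteries nor ultimatums.

\begin{proposition}\label{P:example}
Let three players with a common discount factor $\delta$ propose in rotation, and let player 1 vote last on the others' proposals. Only player 1 may be justified, with probability $z_1\in(0,1)$, single demand $a$, and $x^a=(a,\frac{1-a}2,\frac{1-a}2)$. If
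\[
\delta^2>\max\{a,z_1,\tfrac12\}\quad\text{and}\quad\delta^2(1-a)>1-\delta,
\]
there is a pure-strategy equilibrium in which agreement is never reached.
\end{proposition}

\section{Relation to literature}\label{S:literature}

The bilateral theory originates with \citet{Myerson}, \citet{Kambe99}, and AG, and is surveyed by \citet{FW}. We take justified types and ultimatums from \citet{EZ}. Several bilateral results limit the reach of reputation. \citet{CJ} show that good outside options neutralize it. \citet{EZ} find multiple equilibria and infinite delay when both players' ultimatum opportunities arrive quickly. \citet{Wolitzky} modifies the prior over commitment types in the model of \citet{AP} so that almost all efficient, individually rational payoffs arise. Our result needs no outside option, ultimatum, or special prior. It holds for every sufficiently small prior satisfying (A1), including those supported on the stationary types of AG.

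Existing multilateral models with commitment types have different institutions. \citet{Kambe19} solves an $N$-player war of attrition that ends when one player exits. \citet{Ozyurt} studies a trader who faces two competing partners, \citet{Ma} studies majority rule, and \citet{KS} study a player who carries one reputation into two simultaneous wars of attrition. \citet{MV} consider unanimity rule, but their commitments are chosen by the players and they study stationary equilibria. To the best of our knowledge, the limit equilibrium payoffs of unanimity bargaining with commitment types have not been characterized before.

The complete-information folk theorem is due to Shaked; see \citet{Sutton}, \citet{Haller}, and \citet[Section 3.13]{OR}. Lemma \ref{L:shaked} is a local version of his construction, and the idea of rewarding a veto is his. Our contribution is to sustain such rewards against players who can build reputations, uniformly in the frequency of offers. Two earlier findings have a similar flavor. \citet{Gul} and \citet{AD} show that durable-goods oligopolists can escape the Coase conjecture by punishing one another. \citet{CT} show that reputation can fail between equally patient players in a repeated game of common interest.

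Two of our tools are borrowed. Lemma \ref{L:exist} combines the recursive method of \citet{APS} with the selection of payoffs from convex-valued correspondences, as in \citet{SZ}. The proof of Proposition \ref{P:united} bounds the opponents' resistance across successive levels of reputation, following \citet{CDP} and \citet{AE}.

\section{Conclusion}\label{S:conclusion}

When three or more parties must agree on how to divide a pie, rare commitment types restrict neither the terms nor the timing of agreement. The bilateral predictions rest on the inability of a lone opponent to stop himself from giving in. Two opponents with anything to divide between them can stop each other.

Our equilibria condition on who gave in first, so the results leave open what reputation achieves in Markov equilibrium. They also do not cover procedures in which a player can settle and leave before the others, as in \citet{KrS}. Any multilateral counterpart of the AG division will have to come from a refinement or a change of procedure, or from commitment types outside (A1).

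\appendix
\section{Omitted proofs}\label{S:proofs}

\subsection{Preliminaries}

A \emph{node} is a finite sequence of actions. A \emph{history} is a node together with the outcomes of the lotteries held so far. An \emph{opening node} is a node at which a period begins. Let $S(h)$ be the set of players $i$ with $z_i>0$ whose actions in $h$ all have positive probability under $\beta_i$. The other players are \emph{revealed}. Reputations at $h$ lie in
\[
D(h)=\{\mu\in[0,1]^n:\mu_i>0\text{ if and only if }i\in S(h)\}.
\]
For $\mu\in D(h)$, let $E(h,\mu)$ be the set of equilibrium payoffs of the game that starts at $h$ with reputations $\mu$. These payoffs are evaluated before the lottery at $h$ and discounted to the date of $h$. Thus $E(h,\mu)=\{x\}$ after agreement on $x$, and $E(h,\mu)=\Gamma(h,\mu)$ after an ultimatum.

A correspondence from $D(h)$ to $[-1,1]^n$ is \emph{regular} if it has nonempty convex values and a relatively closed graph. A \emph{cut} after $h$ is a set of opening nodes, none preceding another, such that within a bounded number of periods every path from $h$ either terminates or meets the set.

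\begin{lemma}\label{L:exist}
Each $E(h,\cdot)$ is regular. Given a cut after $h$ and a regular $W(g,\cdot)\subseteq E(g,\cdot)$ for each node $g$ of the cut, there is, for every $\mu\in D(h)$, an equilibrium whose continuation payoffs lie in $W(g,\mu')$ whenever $g$ is reached with reputations $\mu'$, on or off the equilibrium path.
\end{lemma}

\begin{proof}
Let player $i$ move at $h$, and let $W(ha,\cdot)$ be regular for each action $a$. Write $\mu^a(\sigma)$ for the reputations after $a$ when the unjustified type uses the mixed action $\sigma$. By \eqref{E:bayes}, $\mu^a(\sigma)$ lies in $D(ha)$ and is continuous in $(\mu,\sigma)$ for $\mu\in D(h)$.

A \emph{solution} at $\mu$ consists of $\sigma$ and vectors $u^a\in W(ha,\mu^a(\sigma))$ such that $\sigma$ is optimal for $i$ given these vectors, where $u^a$ is discounted by one period if $a$ is a rejection. The solution gives $i$ his maximized payoff. It gives every other player the average of his discounted continuation payoffs with weights $\mu_i\beta_i(a)+(1-\mu_i)\sigma(a)$. A solution exists by Kakutani's theorem, applied to the map that sends $(\sigma,(u^a)_a)$ to the product of $i$'s best replies and the sets $W(ha,\mu^a(\sigma))$. Let $BW(h,\mu)$ be the convex hull of the payoffs of solutions. Limits of solutions are solutions, so by compactness and Carath\'eodory's theorem $BW(h,\cdot)$ is regular. The operator $B$ is monotone.

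Keep the sets at terminal nodes fixed. At all other nodes, put $W^0=[-1,1]^n$ and $W^{k+1}=BW^k$. The sequence decreases, so its intersection $W^\infty$ is regular, and $E\subseteq W^\infty$ by induction on $k$. Conversely, a point of $W^\infty(h,\mu)$ is, for each $k$, an average of the payoffs of $n+1$ solutions with continuations in $W^k$. Along a convergent subsequence, the limiting continuations lie in every $W^k$, because the graphs are closed. Hence $W^\infty\subseteq BW^\infty$.

Applying this inclusion recursively defines lotteries and strategies. They deliver the stated payoffs, because payoffs are bounded and discounted, and they form an equilibrium by the one-shot deviation principle. So $E=W^\infty$. For the second claim, apply $B$ finitely many times, working backward from the cut.
\end{proof}

Let $C=2+1/\nu$. The \emph{ex ante} distribution of play from a history is the one obtained by drawing types according to the current reputations.

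\begin{lemma}\label{L:bounds}
Consider any equilibrium and any history that does not end in an ultimatum, with reputations $\mu$ and continuation payoffs $u$. Let $0<\theta\le\nu$.
\begin{enumerate}[label=(\alph*)]
\item We have $u\ge0$. An ultimatum that is issued with positive probability leaves the challenger with a reputation of at least $\nu$.
\item The ex ante probability that the sum of reputations ever reaches $\theta$ is at most $|\mu|/\theta$. Outside this event there is almost surely no ultimatum. Likewise, whatever strategy player $i$ uses, the sum of the other reputations reaches $\theta$ with probability at most $|\mu_{-i}|/\theta$, and outside this event the other players almost surely issue no ultimatum.
\item There is $x\in X$ with $u_i\le x_i+C|\mu|$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Holding out yields a nonnegative payoff. So if the unjustified type issues the ultimatum with positive probability, his payoff from it is nonnegative, and (A2) applies. If only the justified type issues it, the reputation becomes one.

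(b) Each reputation is a nonnegative martingale under the ex ante distribution. For $j\ne i$, the same is true of $\mu_j$ under any strategy of player $i$. Apply the maximal inequality and part (a).

(c) We may assume $|\mu|<1$. Realized payoffs lie in $[-1,1]$, so $u_i$ differs from the ex ante expectation of $i$'s realized payoff by at most $2\mu_i$. Let $x\in X$ be the ex ante expectation of the agreed division, counting $p^1$ when there is no agreement. By (b), an ultimatum has probability at most $|\mu|/\nu$, so the expected realized payoff is at most $x_i+|\mu|/\nu$.
\end{proof}

A \emph{plan} at $h$ is a cut after $h$ together with \emph{promises} $y(g)\in X$ at some or all of its nodes. At a history that is not beyond the cut, player $i$ \emph{secures $b$ within time $T$} if the following holds. When he holds out, every sequence of actions by the others that contains no ultimatum leads, within time $T$, either to an agreement that gives him at least $b$, or to a node $g$ of the cut at which he is revealed and $y_i(g)\ge b$.

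\begin{lemma}\label{L:plan}
Let $0<\eps<1/2$, $0<\theta_0\le1/C$, and $\theta=\eps\theta_0$, and suppose that $\delta_i^{2L}\ge1-\eps$ for all $i$. Consider a plan at $h$ such that $E(g,\mu')$ contains a point within $\eps$ of $y(g)$ whenever $g$ carries a promise and $|\mu'|<\theta_0$. Then for every $\mu\in D(h)$ there is an equilibrium with the following properties. Here $\mu'$ and $u$ are the reputations and payoffs at any history that is not beyond the cut and does not end in an ultimatum.
\begin{enumerate}[label=(\roman*)]
\item On reaching a node $g$ that carries a promise, $u$ is within $\eps$ of $y(g)$ if $|\mu'|<\theta$.
\item If $|\mu'_{-i}|<\theta$ and player $i$ secures $b\in[0,1]$ within time $T+2L\Delta$, where $T\ge0$, then $u_i\ge e^{-r_iT}b-3\eps$.
\item If $|\mu'|<\theta$, then $\sum_ju_j\le1+n\eps$. If in addition there is $y\in X$ such that each player $j$ secures $y_j$ within time $2L\Delta$, then $u$ is within $4n\eps$ of $y$.
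\item If $|\mu|<\eps\theta$, then the sum of reputations stays below $\theta$ and no ultimatum is issued, with ex ante probability at least $1-\eps$. Conditional on any one player being unjustified, the probability is at least $1-2\eps$.
\end{enumerate}
\end{lemma}

We say that such an equilibrium \emph{honors} the plan.

\begin{proof}
If $g$ carries a promise and $|\mu'|<\theta_0$, let $W(g,\mu')$ be the intersection of $E(g,\mu')$ with the closed $\eps$-ball around $y(g)$. Otherwise let $W(g,\mu')=E(g,\mu')$. The restriction applies on a relatively open set of reputations, so $W(g,\cdot)$ is regular. Lemma \ref{L:exist} gives an equilibrium satisfying (i).

For (ii), let $i$ hold out. By Lemma \ref{L:bounds}(b), with probability at least $1-\eps$ the other reputations always sum to less than $\theta_0$ and there is no ultimatum. On this event he obtains at least $e^{-r_iT}\delta_i^{2L}b-\eps$, since his own reputation is zero at the cut. Off this event he obtains at least zero.

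The first claim of (iii) follows from Lemma \ref{L:bounds}(c), since $C\theta\le\eps$. For the second, (ii) gives $u_j\ge y_j-3\eps$ for all $j$, and subtracting these bounds from the sum gives $u_i\le y_i+3(n-1)\eps+n\eps$. Part (iv) follows from Lemma \ref{L:bounds}(b) and $\mu_i<1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Fix the environment, and consider the games in which only opposed players may be justified. Interiors are relative to the hyperplane $\sum_ix_i=1$. A statement about $E(h,\mu)$ holds \emph{for small frictions} if there is $\zeta>0$ such that it holds in every such game with $\Delta,1/K<\zeta$, at every node $h$ to which it refers, and for every $\mu\in D(h)$ with $|\mu|<\zeta$.

Let $S$ be a set of opposed players. A division $y$ is \emph{$S$-attainable} if for every $\eps>0$, for small frictions, $E(h,\mu)$ contains a point within $\eps$ of $y$ at every opening node $h$ with $S(h)\subseteq S$. The set of $S$-attainable divisions is closed. We show by induction on $S$ that it equals $X$. The theorem follows, since there are finitely many sets $S$ and $X$ has a finite $\eps$-net for each $\eps$.

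We use the following observation repeatedly. Suppose that the promises of a plan come from a fixed finite set and each $y(g)$ is $S(g)$-attainable. Then for each $\eps$, the hypotheses of Lemma \ref{L:plan} hold for all small $\Delta$ and $1/K$, with a $\theta_0$ that does not depend on the game or the node.

\begin{lemma}\label{L:shaked}
Every division is $\emptyset$-attainable.
\end{lemma}

\begin{proof}
It suffices to consider $y$ in the interior of $X$. For $c>0$, let $\ell_i=\lfloor K(y_i-c)\rfloor/K$, $d=1-\sum_i\ell_i$, and $v^k=\ell+de_k$. Then $nc\le d\le nc+n/K$. Fix $c$ so small that, for all large $K$, every $v^k$ is in $X$, hence in $G$, and is within $\eps$ of $y$. Let $\Delta$ be small enough that $1-\delta_j<nc/2$ for all $j$. Then $\delta_j(\ell_j+d)>\ell_j+d/2$.

The strategies have states $k=1,\dots,n$. In state $k$, the proposer $i$ proposes $v^k$. If a proposal $x$ with $x_i\le v^k_i$ is rejected, the state remains $k$. If a proposal with $x_i>v_i^k$ is rejected, the state becomes the least $j\ne i$ with $x_j\le\ell_j+d/2$. Such a $j$ exists because $\sum_{j\ne i}(x_j-\ell_j)<d$ and $n\ge3$. Votes are determined by backward induction within the period, taking $v^j$ as the value of state $j$ and resolving ties in favor of acceptance.

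The proposal $v^k$ is accepted. Any proposal with $x_i\le v_i^k$ gives the proposer at most $v_i^k$. A proposal with $x_i>v_i^k$ fails, because the designated player $j$ rejects it if he is pivotal, and the proposer then receives $\delta_i\ell_i\le v_i^k$. An ultimatum gives him a negative payoff. There is no profitable one-shot deviation, so $v^k$ is an equilibrium payoff.
\end{proof}

From now on $S$ is nonempty, and \emph{every division is assumed to be $S'$-attainable for every proper subset $S'$ of $S$}.

\begin{lemma}\label{L:fav}
Let $i\in S$ and $\eps>0$. If $\Delta$, $1/K$, and $|\mu_{-i}|$ are below a threshold, then at every opening node $h$ with $S(h)=S$ and for every $\mu_i\in(0,1]$, some $u\in E(h,\mu)$ has $u_i\ge M_i-\eps$.
\end{lemma}

\begin{proof}
Place the cut $L$ periods after $h$, and promise $p^i$ at those of its nodes where $i$ is revealed. These promises are attainable by the induction hypothesis. Player $i$ secures $M_i$ within time $L\Delta$. Apply Lemma \ref{L:plan}(ii) with $\eps/3$ in place of $\eps$.
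\end{proof}

Say that a number $w$ \emph{caps} player $i\in S$ if, for small frictions, at every opening node $h$ with $S(h)=S$ some $u\in E(h,\mu)$ has $u_i\le w$. Let $w_i$ be the infimum of the numbers that cap $i$.

\begin{lemma}\label{L:buy}
Let $i\in S$. Every $y\in X$ with $y_i>w_i$ is $S$-attainable.
\end{lemma}

\begin{proof}
Choose $w<y_i$ that caps $i$, with threshold $\zeta<1$, and let $\kappa=\zeta/2$. Take $\eps>0$ so small that $y_i-4n\eps>w$. By the induction hypothesis we need only consider opening nodes $h$ with $S(h)=S$.

\emph{Step 1: player $i$ is the proposer at $h$.} Let $h^*$ be the node after he proposes $p^i$. By (A1), $S(h^*)=S\setminus\{i\}$. Consider the plan at $h^*$ that promises $y$ at all opening nodes $L+1$ periods later. Every player $j$ secures $y_j$: if he holds out, the only possible agreement is on his own favorite, and he is revealed before the cut. By the induction hypothesis and Lemma \ref{L:plan}(iii), for small frictions there is $u^*\in E(h^*,(0,\mu_{-i}))$ within $4n\eps$ of $y$. In particular, $u_i^*>w$.

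Let $|\mu|<\eps\kappa$. Since $w$ caps $i$, there is an equilibrium at $h$ with reputations $(\kappa,\mu_{-i})$ that gives him at most $w$. Fix an outcome of its initial lottery after which his payoff is still at most $w$. Let $\bar\sigma$ be his mixed action after that outcome, and let $\bar u^a$ be the continuation payoff after action $a$. By optimality, $\bar u_i^a\le w$ for every $a$.

Consider an action $a$ with $\beta_i(a)>0$. For $q\ge0$, define
\[
F_a(q)=\Big\{u_i:u\in E\big(ha,(\tfrac1{1+q},\mu_{-i})\big)\Big\},
\qquad
\bar q_a=\frac{(1-\kappa)\bar\sigma(a)}{\kappa\beta_i(a)}.
\]
By Lemma \ref{L:exist}, $F_a$ has a closed graph and its values are nonempty compact intervals. Also $\bar u_i^a\in F_a(\bar q_a)$. So there is a least $q_a\in[0,\bar q_a]$ with $\min F_a(q_a)\le u_i^*$. If $q_a>0$, then all elements of $F_a(q)$ exceed $u_i^*$ for $q<q_a$. In that case the closed graph gives $\max F_a(q_a)\ge u_i^*$, and hence $u_i^*\in F_a(q_a)$. We can therefore choose
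\[
u^a\in E\big(ha,(\tfrac1{1+q_a},\mu_{-i})\big)\quad\text{with }u_i^a\le u_i^*,\text{ and with equality if }q_a>0.
\]

Now construct an equilibrium at $(h,\mu)$. Each action with $\beta_i(a)>0$ is played with probability $\sigma(a)=\beta_i(a)q_a\mu_i/(1-\mu_i)$ and is followed by $u^a$. The remaining probability goes to $p^i$, which is followed by $u^*$. Every other action has probability zero and is followed by $\bar u^a$. The total probability that the action differs from $p^i$ is
\[
\mu_i\Big(1+\sum_a\beta_i(a)q_a\Big)\le\mu_i\Big(1+\frac{1-\kappa}\kappa\Big)=\frac{\mu_i}\kappa<\eps,
\]
so $\sigma$ is well defined. By \eqref{E:bayes}, the reputation after $a$ is $1/(1+q_a)$ if $\beta_i(a)>0$ and zero otherwise, as the continuations require. Every action in the support of $\sigma$ gives player $i$ exactly $u_i^*$, and no action gives him more. We thus have an equilibrium, and its payoffs are within $(4n+2)\eps$ of $y$.

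\emph{Step 2: any proposer.} Place the cut at the first opening node, at least $L$ periods after $h$, at which $i$ is the proposer, and promise $y$ there. The hypothesis of Lemma \ref{L:plan} holds by Step 1 at nodes with $S(g)=S$, and by the induction hypothesis at the others. Each player $j$ secures $y_j$ within time $2L\Delta$, so Lemma \ref{L:plan}(iii) completes the proof.
\end{proof}

The divisions with $y_i>m_i$ are dense in $X$. By Lemma \ref{L:buy}, the induction is therefore complete once we show that $w_i\le m_i$ for some $i\in S$. We relabel the players as convenient.

\begin{lemma}\label{L:seed}
If $S=\{1\}$, then $w_1<M_1$.
\end{lemma}

\begin{proof}
Write $p=p^1$. Since player 1 is opposed, some $v\in X$ has $v_j>p_j$ for all $j\ne1$. By perturbing $v$ and then moving it toward $p$, we may assume that $v$ is interior and $v_1>M_1-\alpha$. Choose $c>0$ with $v_j\ge p_j+4c$ for all $j\ne1$, so that $v_1\le M_1-4c$. The midpoint $(p+v)/2$ is interior, so for large $K$ there is $x\in G$ within $c$ of it. Then
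\[
x_1\ge v_1+c>M_1-\alpha\qquad\text{and}\qquad x_j\ge p_j+c\quad\text{for }j\ne1.
\]
Since $p$ is the only maximizer of player 1's share, there is $\eta>0$ such that
\begin{equation}\label{E:near}
x'\in X\text{ and }x_1'\ge M_1-2\eta\quad\Longrightarrow\quad x'_j\le p_j+c/4\text{ for all }j.
\end{equation}
Let $0<\eps<\min\{\eta,c/8\}$ and $\theta=\eps/C$. Take frictions small, and in particular such that $\mu_1<\eps\theta$ and $\delta_j^L\ge1-\eps$ for all $j$.

Place the cut at the end of the first period in which player 2 is the proposer. Where player 1 is revealed, select continuation payoffs within $\eps$ of $v$, using Lemma \ref{L:shaked}. Elsewhere, select those with $u_1\ge M_1-\eps$, which exist at every reputation by Lemma \ref{L:fav}. Both selections are regular, so Lemma \ref{L:exist} gives an equilibrium. At a node of the second kind with reputation below $\theta$, Lemma \ref{L:bounds}(c) and \eqref{E:near} give
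\begin{equation}\label{E:weak}
u_j\le p_j+c/4+\eps<x_j\quad\text{for }j\ne1.
\end{equation}

Suppose that player 2 rejects everything until his turn and then proposes $x$. By Lemma \ref{L:bounds}(b), with probability at least $1-\eps$ he makes this proposal while player 1's reputation is below $\theta$. There are two cases.

If player 1 is already revealed, then either $x$ is accepted or the continuation is within $\eps$ of $v$. Player 2 obtains at least $\delta_2(p_2+c)$.

If player 1 is not revealed, his justified type accepts $x$ by (A1). Rejecting therefore reveals him and yields at most $v_1+\eps$. Accepting yields at least $\min\{x_1,\delta_1(M_1-\eps)\}>v_1+\eps$. So both types accept, and his reputation does not change. By \eqref{E:weak} and backward induction, all other responders accept as well, and player 2 obtains $x_2\ge p_2+c$.

Hence the equilibrium payoffs at $h$ satisfy $u_2\ge(1-\eps)\delta_2^L(p_2+c)\ge p_2+c-2\eps$. The division $x'$ given by Lemma \ref{L:bounds}(c) has $x_2'\ge p_2+c-3\eps>p_2+c/4$. By \eqref{E:near}, $x_1'<M_1-2\eta$, so $u_1\le M_1-\eta$. Thus $M_1-\eta$ caps player 1.
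\end{proof}

\begin{lemma}\label{L:stall}
If $S=\{1\}$, then $w_1\le m_1$.
\end{lemma}

\begin{proof}
Suppose that $w:=w_1>m_1$. Then $w>0$, and $w<M_1$ by Lemma \ref{L:seed}. By Lemma \ref{L:buy} and closedness, every division that gives player 1 at least $w$ is $S$-attainable. Choose an interior $y\in X$ with $y_1=w$. For each opponent $j\ne1$, define $y^j$ by
\[
y_1^j=w,\qquad y_j^j=y_j-(n-2)c,\qquad y_k^j=y_k+c\quad\text{for }k\ne1,j,
\]
where $c\in(0,w)$ is small enough that every $y^j$ is in $X$. Choose $\tau>0$ with $1-e^{-r_j\tau}\le c/4$ for all $j\ne1$. Then choose $\eps>0$ so small that
\begin{equation}\label{E:eps}
(4n+3)\eps<c/2\qquad\text{and}\qquad w':=\max\{w-c/4,\;e^{-r_1\tau}(w+\eps)\}+2\eps<w.
\end{equation}

Let $h$ be an opening node with $S(h)=\{1\}$. Count periods from $h$, and let $t^*=\lceil\tau/\Delta\rceil$. Call a division $x$ \emph{generous} if $x_1>w-c/4$. An opponent \emph{gives in} if, before period $t^*$, he accepts a generous proposal or makes a generous proposal other than his favorite. Consider the following plan.
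\begin{itemize}
\item If $j$ is the first opponent to give in and does so in period $t$, the cut is at the opening of period $t+L+1$ and the promise is $y^j$.
\item If no opponent gives in, the cut is at the opening of period $t^*$ and the promise is $y$.
\end{itemize}
All promises are $S$-attainable. For small frictions, take an equilibrium that honors the plan, with $\theta$ as in Lemma \ref{L:plan} and $\mu_1<\eps\theta$.

Consider a history before period $t^*$ at which no one has given in, player 1's reputation is below $\theta$, and opponent $j$ is to move. If $j$ holds out, he never gives in, so he secures $y_j$ within time $\tau+2L\Delta$. By Lemma \ref{L:plan}(ii), his equilibrium payoff is at least
\begin{equation}\label{E:wait}
y_j-c/4-3\eps.
\end{equation}

Suppose instead that he gives in, with the generous division $x$ on the table. This does not change player 1's reputation. Each other opponent $k$ either has yet to vote on $x$, or has proposed $x$ as his favorite, since otherwise he would have given in before $j$. In both cases $k$ now secures $y_k+c$ within time $2L\Delta$. Player 1 secures $w-c/4$ within the same time: if he holds out, play ends with $x$ or $p^1$, or he reaches the promise $y^j$ after being revealed. By Lemma \ref{L:plan}(ii) and (iii), the payoff of $j$ from giving in is at most
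\begin{align*}
&1+n\eps-(w-c/4-3\eps)-\sum_{k\ne1,j}(y_k+c-3\eps)\\
&\qquad\le y_j-(n-2)c+c/4+4n\eps\;\le\;y_j-3c/4+4n\eps,
\end{align*}
where the last inequality uses $n\ge3$. By \eqref{E:eps}, this is less than \eqref{E:wait}. So no opponent is the first to give in while player 1's reputation is below $\theta$.

By Lemma \ref{L:plan}(iv), the unjustified player 1 assigns probability at least $1-2\eps$ to the event that his reputation stays below $\theta$ and no ultimatum is issued. On this event no opponent gives in. Every agreement requires acceptance by some opponent, so there is no generous agreement before period $t^*$. Either player 1 agrees to at most $w-c/4$, or play reaches period $t^*$, where his continuation payoff is at most $w+\eps$ by Lemma \ref{L:plan}(i). His equilibrium payoff is therefore at most $w'$. Thus $w'<w_1$ caps him, a contradiction.
\end{proof}

\begin{lemma}\label{L:many}
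If $\{1,2\}\subseteq S$, then $w_1\le m_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:fav}, for small frictions there are equilibria with $u_2$ arbitrarily close to $M_2$ or above it. Since $p^2$ is the only maximizer of player 2's share, the division in Lemma \ref{L:bounds}(c) is then arbitrarily close to $p^2$. Hence $w_1\le p_1^2$. Since player 1 is opposed, $p^1$ does not maximize player 2's share. So $p^2\ne p^1$, and $w_1\le p_1^2<M_1$.

Every $S$-attainable $y$ satisfies $y_1\ge w_1$ and $y_2\ge w_2$, by the definition of a cap. Lemma \ref{L:buy} therefore gives, for all $y\in X$,
\[
y_1>w_1\;\Longrightarrow\;y_2\ge w_2,\qquad\qquad y_2>w_2\;\Longrightarrow\;y_1\ge w_1.
\]
Suppose that $w_1>m_1$. Take an interior $y$ with $y_1=w_1$, and $\eta>0$ with $y\pm\eta(e_1-e_2)\in X$. The first implication, applied to $y+\eta(e_1-e_2)$, gives $y_2>w_2$. Then $y-\eta(e_1-e_2)$ violates the second.
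\end{proof}

Lemmas \ref{L:stall} and \ref{L:many} complete the induction and the proof of Theorem \ref{T:main}. \qed

\subsection{Proof of Theorem \ref{T:delay}}

We may assume that all coordinates of $y$ are positive. Let
\[
b_i=\min\{y_i,1/(n-1)\},\qquad b=\min_ie^{-r_iT}b_i,\qquad t^*=\lceil T/\Delta\rceil.
\]
Take any $\eps>0$ with $(4n+3)\eps<b$. It suffices to prove the first claim with errors bounded by a constant multiple of $\eps$.

Player $i$ \emph{compromises} if he proposes a division other than $e_i$ before period $t^*$. If $i$ is the first to compromise and does so in period $t$, place the cut at the opening of period $t+L+1$, and promise zero to $i$ and $1/(n-1)$ to everyone else. If no one compromises, place the cut at the opening of period $t^*+L$ and promise $y$. We have shown that all divisions are attainable. So for small frictions some equilibrium honors this plan, with $|z|<\eps\theta$.

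Consider a history before period $t^*$ at which no one has compromised and reputations sum to less than $\theta$. The player $i$ who is to move secures $b_i$ within time $T+2L\Delta$, so his payoff is at least $b-3\eps>4n\eps$. We claim that any compromise or final acceptance that has positive probability at this history raises the sum of reputations to at least $\theta$.

Suppose that a compromise leaves the sum below $\theta$. Every other player then secures $1/(n-1)$ within time $2L\Delta$, so by Lemma \ref{L:plan} player $i$ receives at most $4n\eps$. The unjustified type therefore does not choose this action. As the action has positive probability, it raises his reputation to one, a contradiction. Similarly, casting the final vote for another player's favorite yields zero, so only a justified type does it. This proves the claim.

By Lemma \ref{L:plan}(iv), play reaches period $t^*$ with no compromise and with reputations summing to less than $\theta$, with ex ante probability at least $1-\eps$. Each unjustified player assigns this event probability at least $1-2\eps$. At that point each player $j$ secures $y_j$ within time $L\Delta$, so continuation payoffs are within $4n\eps$ of $y$. This proves the first claim.

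Taking $T$ large gives equilibrium payoffs close to $0$, and Theorem \ref{T:main} gives payoffs close to each $e_i$. The set of equilibrium payoffs is convex, so it approximates every $u\ge0$ with $\sum_iu_i\le1$. Conversely, by Lemma \ref{L:bounds}, all equilibrium payoffs are nonnegative and sum to at most $1+nC|z|$. \qed

\subsection{Proof of Proposition \ref{P:united}}

An ultimatum would leave the challenger with zero reputation, so by (A2) no one issues one.

(i) Fix a united equilibrium. Let $r=\min_{j\ne1}r_j$ and $\rho=\max\{1,r_1/r\}$. For a history $g$ at which player 1 has a positive reputation, let
\[
R(g)=1-\mathbb E\big[e^{-rT}\mid g,\text{ player 1 is justified}\big],
\]
where $T\in[0,\infty]$ is the remaining time until agreement. Since $1-e^{-r_1T}\le\rho(1-e^{-rT})$, imitating the justified type shows that
\begin{equation}\label{E:mimic}
u_1(g)\ge a-\rho R(g).
\end{equation}
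For $\mu\ge z_1$, let $\bar R(\mu)$ be the supremum of $R$ over histories at which his reputation is at least $\mu$, and zero if there are none. Since $\beta_1$ is pure, his reputation never falls until he departs from $\beta_1$.

Let $h$ be a history just after he has proposed $x^a$, with reputation $\mu_h\ge\mu$. Against the justified type, the opponents receive in total at most $(1-a)(1-R(h))$. Against an unjustified type who never departs from $\beta_1$, they receive at most $1-a$. If he first departs at a history $g$, his action is optimal, so by \eqref{E:mimic} they receive at most $1-a+\rho R(g)$. Because the equilibrium is united,
\begin{equation}\label{E:resist}
z_1(1-a)R(h)\le\rho\,\mathbb E\big[R(g)\mathbf 1\{\text{he departs}\}\big],
\end{equation}
where the expectation is ex ante from $h$ and $g$ is the history of the first departure.

Let $\eta=z_1^2(1-a)/(2\rho)$. Call a departure \emph{early} if following $\beta_1$ at that move would have left his reputation below $\mu+\eta$. For an early departure, $R(g)\le\bar R(\mu)$. For any other, $R(g)\le\bar R(\mu+\eta)+r\Delta$, since one move takes at most one period.

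If $\mu_h\ge\mu+\eta$, there is no early departure. Otherwise, stop the reputation process just before the first move at which following $\beta_1$ would take it to $\mu+\eta$ or above. The stopped process is a martingale that starts at $\mu_h\ge\mu$, is bounded by $\mu+\eta$, and is zero after an early departure. An early departure therefore has probability at most $\eta/(\mu+\eta)\le\eta/z_1$. Substituting in \eqref{E:resist},
\[
R(h)\le\frac12\bar R(\mu)+\frac{\rho}{z_1(1-a)}\big[\bar R(\mu+\eta)+r\Delta\big].
\]

From any history, the justified type proposes within $L$ periods unless agreement comes first. So $\bar R(\mu)$ exceeds the right side by at most $rL\Delta$. It follows that
\[
\bar R(\mu)\le C_1\big[\bar R(\mu+\eta)+\Delta\big],
\]
where $C_1$ depends only on $a$, $z_1$, $L$, and the discount rates. Since $\bar R(\mu)=0$ for $\mu>1$, iterating $\lceil1/\eta\rceil$ times bounds $\bar R(z_1)$ by a constant times $\Delta$. Now apply \eqref{E:mimic} at the initial history.

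(ii) In both cases, after every history each opponent's payoff is a fixed positive fraction of the opponents' total. The last voter on $x^a$ can make the total equal to $1-a$ by accepting, so the total at his move is at least $1-a$. By backward induction, the same holds at each earlier voter's move. \qed

\subsection{Proof of Proposition \ref{P:example}}

Once player 1 is revealed, the construction in Lemma \ref{L:shaked} with $\ell=0$ and $d=1$ applies, because $\delta>1/2$. For each $k$ it gives an equilibrium with immediate agreement on $e_k$, which we call the $e_k$-equilibrium.

Until he is revealed, play is in one of the four states
\[
0,\qquad y^1=e_1,\qquad y^2=(a,1-a,0),\qquad y^3=(a,0,1-a),
\]
starting from $0$. Below, $\{j,k\}=\{2,3\}$.

\begin{enumerate}[label=(\alph*)]
\item Player 1 proposes $x^a$. The first voter $j$ rejects, and the state is unchanged. If $j$ accepts, then $k$ rejects and the state becomes $y^k$. Any other proposal $x$ reveals player 1. In that case choose an opponent $k$ with $x_k\le1/2$, follow any rejection by the $e_k$-equilibrium, and determine the votes by backward induction.
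\item In a state $y\ne0$, opponent $j$ proposes $y$, and it is accepted. A rejection by $k$ leaves the state unchanged. A rejection by player 1 reveals him and is followed by the $e_2$-equilibrium.
\item In state $0$, opponent $j$ proposes $e_j$, player $k$ rejects, and the state is unchanged.
\item If opponent $j$ makes a proposal other than the prescribed one, then $k$ rejects and the state becomes $y^k$.
\item Suppose that $k$ accepts the proposal $x$ in case (c) or (d). If $x_1<a$, both types of player 1 reject and the state becomes $y^1$. If $x_1\ge a$, a rejection reveals player 1 and is followed by the $e_1$-equilibrium, and the unjustified type rejects if and only if $x_1\le\delta$.
\end{enumerate}

As long as the game continues and player 1 is not revealed, his reputation remains $z_1$. A rejection that leads to state $y$ is worth between $\delta^2y$ and $\delta y$. We check one-shot deviations.

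A proposer who deviates receives zero. In (a), the first voter receives zero if he accepts, and the second voter prefers $\delta(1-a)$ to $(1-a)/2$. In (b), neither responder gains by rejecting. In (c), player $k$ receives zero either way. In (d), rejecting gives $k$ at least $\delta^2(1-a)$. Accepting gives him zero if $x_1<a$, at most $z_1(1-a)$ if $a\le x_1\le\delta$, and less than $1-\delta$ if $x_1>\delta$, so he prefers to reject. In (e), rejecting $x_1<a$ gives player 1 at least $\delta^2>a$, and rejecting $x_1\ge a$ gives him $\delta$, so his votes are optimal.

The strategies therefore form an equilibrium, and on its path the state remains $0$ forever. \qed

\end{document}
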